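\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Quasinormal bands of spinning BTZ black hole and reflecting edges in graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massless Dirac fermions outside a Ba\~{n}ados-Teitelboim-Zanelli (BTZ) black hole can be modelled in graphene, where the conformal boundary becomes an edge of the sheet. Their known quasinormal frequencies have real parts $\pm m/l$, but these belong to two special edge conditions, neither of which is the zigzag one. Here we determine the highly damped spectrum for every nonextremal spin and every local reflecting edge. For all other edges at the conformal boundary, and an irrational ratio of horizon radii, we prove that the real parts have no limit. They fill one or two bands fixed by the left and right temperatures, with a distribution that we find in closed form. For an edge at any finite radius, the frequencies instead converge exponentially to the poles of the Fermi factor of Hawking radiation, and we obtain the leading correction. In all these cases the mean spacing of the damping rates is $2\pi T_{H}$ and the mean real part is $m\Omega$.
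\end{abstract}

\maketitle

Laboratory analogues of black holes go back to Unruh~\cite{Unruh}. Graphene entered the subject through the proposal of Iorio and Lambiase~\cite{Iorio} to look for Hawking-Unruh effects on a sheet of constant negative curvature. Cveti\v{c} and Gibbons~\cite{Cvetic} related such sheets to the optical metric of the BTZ black hole~\cite{BTZ}. Kandemir and Ertem~\cite{KE} then wrote down a Hermitian Dirac Hamiltonian for the spinning black hole, and estimated the real part of its quasinormal frequencies with a single radial trial function. The same method was later applied to a hairy black hole~\cite{Kandemir19}.

On the gravity side, exact frequencies were found by Cardoso and Lemos~\cite{Cardoso} without spin, and by Birmingham, Sachs and Solodukhin~\cite{BSS} with spin, fermions included. They form two towers with real parts $\pm m/l$, which are the poles of the boundary correlator~\cite{BSS,Iqbal}. However, a massless Dirac field admits a whole family of boundary conditions~\cite{Belgiorno}. In graphene these describe different edges~\cite{Berry,Akhmerov}. The known towers belong to the infinite-mass edges, whereas a terminated lattice generically gives the zigzag condition~\cite{Akhmerov}. Mixed conditions have been studied for scalars on BTZ~\cite{Dappiaggi,Dias,WangYang,Long}, mainly with regard to instabilities and exceptional points. Dirac modes with reflecting conditions have been computed in four dimensions~\cite{Wang,Liu}, and a static BTZ-like optical geometry without an edge has recently been solved~\cite{Guvendi}. We know of no determination of the high Dirac overtones of the spinning BTZ black hole for a general edge.

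These overtones are of interest because of Hod's proposal~\cite{Hod98} that the limit of their real part fixes a quantum of horizon area. For a rotating black hole the limit $m\Omega$ has been suggested~\cite{Hod03}, where $\Omega$ is the angular velocity of the horizon. Motl and Neitzke~\cite{Motl} noticed that two incommensurate surface gravities make the asymptotic spectrum aperiodic, and this dependence on rationality was studied further by Skakala and Visser~\cite{Skakala}. One then wants to know which real parts occur, and how often.

In this paper, we answer these questions for the Hamiltonian of Ref.~\cite{KE}, without a variational approximation. For an edge at the conformal boundary we prove a bound on the real part of every mode, Eq.~(\ref{strip}), a counting law, Eq.~(\ref{count}), and a sum rule, Eq.~(\ref{mean}). Our main result is the exact set of limit points of the real parts, Eq.~(\ref{band}), together with their distribution, Eq.~(\ref{cdf}). For an edge at finite radius we locate all but finitely many modes, Eq.~(\ref{finite}). The hypergeometric solution from which we start is known~\cite{Das,BSS,Iqbal}, and we rederive it only to fix the spinor frame in which the edge condition is imposed.

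We set $l=1$ and take $J\geq 0$. The BTZ metric is
\begin{equation}
ds^{2}=-\Delta\,dt^{2}+\frac{dr^{2}}{\Delta}+r^{2}\Big(d\phi-\frac{J}{2r^{2}}dt\Big)^{2},\qquad
\Delta=\frac{(r^{2}-r_{+}^{2})(r^{2}-r_{-}^{2})}{r^{2}},
\end{equation}
with $M=r_{+}^{2}+r_{-}^{2}$ and $J=2r_{+}r_{-}$. Unless stated otherwise $0\leq r_{-}<r_{+}$. We write
\begin{equation}
\Omega=\frac{r_{-}}{r_{+}},\qquad
\kappa_{L,R}=2\pi T_{L,R}=r_{+}\mp r_{-},\qquad
\kappa=2\pi T_{H}=\frac{\kappa_{L}\kappa_{R}}{r_{+}},
\end{equation}
so that $\kappa/\kappa_{L,R}=1\pm\Omega$. For azimuthal number $m$, which may be any real number, the Hamiltonian is~\cite{KE}
\begin{equation}
\mathcal{H}=i\sigma_{2}\Big(\Delta\partial_{r}+\frac{\Delta'}{2}\Big)+\frac{mJ}{2r^{2}}-\sigma_{1}\frac{m\sqrt{\Delta}}{r}+\sigma_{3}\frac{J\sqrt{\Delta}}{4r^{2}}. \label{H}
\end{equation}
The time dependence is $e^{-i\omega t}$ with $\omega=\epsilon-i\gamma$. All asymptotic statements refer to a fixed black hole, a fixed edge and fixed $m$. In terms of $x=\int_{r}^{\infty}dr/\Delta$ and $\chi=\sqrt{\Delta}\,\psi$, the equation $\mathcal{H}\psi=\omega\psi$ reads
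\begin{equation}
\frac{d\chi}{dx}=(i\sigma_{2}E+\sigma_{3}S+\sigma_{1}\mu)\chi,\qquad
E=\omega-\frac{mJ}{2r^{2}},\quad S=\frac{m\sqrt{\Delta}}{r},\quad \mu=\frac{J\sqrt{\Delta}}{4r^{2}}. \label{ode}
\end{equation}
The conformal boundary lies at $x=0$ and the horizon at $x=\infty$.

Let the sheet end at $r=r_{0}$, where $r_{+}<r_{0}\leq\infty$. The radial current $\chi^{\dagger}\sigma_{2}\chi$ vanishes exactly when the two components of $\chi$ have a real or infinite ratio. The general local reflecting edge is therefore
\begin{equation}
\cos\frac{\alpha}{2}\,\chi_{+}(r_{0})+\sin\frac{\alpha}{2}\,\chi_{-}(r_{0})=0,\qquad \chi_{\pm}=\chi_{1}\pm\chi_{2}, \label{bc}
\end{equation}
with a real angle $\alpha$. The infinite-mass edges are $\alpha=0,\pi$, and the zigzag edges are $\alpha=\pm\pi/2$.

To solve Eq.~(\ref{ode}), put $d_{\pm}=(r^{2}-r_{\pm}^{2})^{1/2}$ and $d_{0}=(r_{+}^{2}-r_{-}^{2})^{1/2}$, and define
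\begin{equation*}
\chi=e^{\beta\sigma_{1}/2}\xi,\qquad
\cosh\beta=\frac{r_{+}d_{-}}{rd_{0}},\quad \sinh\beta=-\frac{r_{-}d_{+}}{rd_{0}},\qquad
\sinh y=\frac{d_{0}}{d_{+}},\qquad
p=\frac{\omega-m\Omega}{\kappa},\quad q=\frac{m}{r_{+}}-\Omega p .
\end{equation*}
Direct substitution gives $d\beta/dx=2\mu$ and $dy/dx=d_{0}d_{-}/r$, as well as $E\cosh\beta+S\sinh\beta=p\,d_{0}d_{-}/r$ and $S\cosh\beta+E\sinh\beta=q\,d_{0}d_{+}/r$. Hence $d\xi/dy=(ip\sigma_{2}+q\,\mathrm{sech}\,y\;\sigma_{3})\xi$. With $e_{\pm}=(1,\pm i)^{T}$, $s=\frac12-ip$ and $\tau=(1+e^{2y})^{-1}$, the solution that falls into the horizon is
\begin{equation}
\xi=e^{ipy}\Big[F(iq,-iq;s;\tau)\,e_{+}-\frac{q}{s}\sqrt{\tau(1-\tau)}\,F(1+iq,1-iq;s+1;\tau)\,e_{-}\Big], \label{hyp}
\end{equation}
where $F$ is the Gauss hypergeometric function. After division by $\Gamma(s)$ this is entire in $\omega$. The quasinormal frequencies $\omega_{j}=\epsilon_{j}-i\gamma_{j}$ are the zeros, counted with multiplicity, of the left side of Eq.~(\ref{bc}) evaluated on this entire solution.

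Every mode is damped. Indeed, Eq.~(\ref{ode}) gives $d(\chi^{\dagger}\sigma_{2}\chi)/dx=2\gamma\chi^{\dagger}\chi$, and the current vanishes at the edge. For $\gamma<0$ it also vanishes at the horizon, which forces $\chi=0$. For $\gamma=0$ it is constant and positive at the horizon, which is again impossible. Moreover, for real $\omega$ all solutions tend to plane waves, so $\mathcal{H}$ has no eigenvalues, as is known~\cite{Belgiorno}. The real variational energies of Ref.~\cite{KE} can thus only be compared with the $\epsilon_{j}$.

We first take $r_{0}=\infty$, where $\tau=\frac12$ and $e^{\beta}=(\kappa_{L}/\kappa_{R})^{1/2}$. The relation $F(a+1,b;c;\tau)-F(a,b;c;\tau)=(b\tau/c)F(a+1,b+1;c+1;\tau)$ turns Eq.~(\ref{hyp}) into $\xi_{1}\pm\xi_{2}=(1\pm i)F(1\mp iq,\pm iq;s;\frac12)$. We use Bailey's sum~\cite{DLMF},
\begin{equation*}
F(a,1-a;c;\tfrac12)=\frac{2^{1-c}\sqrt{\pi}\,\Gamma(c)}{\Gamma\big(\frac{c+a}{2}\big)\Gamma\big(\frac{c-a+1}{2}\big)},
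\end{equation*}
together with $p\mp q=(\omega\mp m)/\kappa_{L,R}$. The quantization condition becomes
\begin{equation}
\frac{\sqrt{\kappa_{L}}\,\cos(\alpha/2)}{\Gamma(\frac14+s_{L})\Gamma(\frac34+s_{R})}
-\frac{i\sqrt{\kappa_{R}}\,\sin(\alpha/2)}{\Gamma(\frac34+s_{L})\Gamma(\frac14+s_{R})}=0,\qquad
s_{L,R}=-\frac{i(\omega\mp m)}{2\kappa_{L,R}} . \label{quant}
\end{equation}
Up to a constant, the ratio of the two terms is the spinor correlator of Ref.~\cite{Iqbal}.

To control the roots of Eq.~(\ref{quant}) we need the function $g(\nu)=\Gamma(\frac34+\nu)/\Gamma(\frac14+\nu)$. Let $W(t)$ be the triangular wave of period one with $W(0)=0$, whose slope is $+1$ on $(\frac14,\frac34)$ and $-1$ on the rest of the period. Then $|W|\leq\frac14$, and off the negative real axis the digamma series gives
\begin{equation*}
\frac{g'}{g}=\sum_{n\geq0}\Big(\frac{1}{\nu+n+\frac14}-\frac{1}{\nu+n+\frac34}\Big)=\frac{1}{2\nu}+\frac12\int_{0}^{\infty}\frac{W'(t)\,dt}{(\nu+t)^{2}} .
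\end{equation*}
We integrate by parts in $t$, integrate in $\nu$, and fix the constant by Stirling's formula. This yields
\begin{equation}
g(\nu)=\sqrt{\nu}\,e^{h(\nu)},\qquad h(\nu)=-\frac12\int_{0}^{\infty}\frac{W(t)\,dt}{(\nu+t)^{2}} . \label{g}
\end{equation}
For $\mathrm{Re}\,\nu>0$ it follows that $|h|\leq1/(8\,\mathrm{Re}\,\nu)$. The total variation of $\mathrm{Im}\,(\nu+t)^{-1}$ on the real line is $2/|\mathrm{Im}\,\nu|$, so we also have $|\mathrm{Im}\,h|\leq1/(4|\mathrm{Im}\,\nu|)$ for all nonreal $\nu$.

Suppose that a mode has $|\epsilon|>|m|$. All gamma functions in Eq.~(\ref{quant}) are then finite, so $\sin\alpha\neq0$ and $g(s_{L})/g(s_{R})$ is purely imaginary. The points $s_{L}$ and $s_{R}$ lie on the same side of the real axis, and their arguments differ by less than $\pi/2$ because $|\omega|>|m|$. By Eq.~(\ref{g}),
\begin{equation*}
\frac{\pi}{2}<\frac{\pi}{4}+\frac{\kappa_{L}+\kappa_{R}}{2(|\epsilon|-|m|)} .
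\end{equation*}
Consequently every mode, for every $\alpha$, obeys
\begin{equation}
|\epsilon_{j}|<|m|+4(T_{L}+T_{R}). \label{strip}
\end{equation}

For $\gamma>0$ we apply the reflection formula in the form
\begin{equation*}
\frac{\pi}{\Gamma(\frac14+\nu)}=\Gamma(\tfrac34-\nu)\sin\pi(\tfrac14+\nu),\qquad
\frac{\pi}{\Gamma(\frac34+\nu)}=\Gamma(\tfrac14-\nu)\cos\pi(\tfrac14+\nu),
\end{equation*}
and introduce
\begin{equation*}
z=i\,e^{(\omega-m)/2T_{L}},\qquad w=i\,e^{(\omega+m)/2T_{R}},\qquad
\Phi=\frac{\sqrt{\kappa_{L}}\,g(-s_{L})}{\sqrt{\kappa_{R}}\,g(-s_{R})} .
\end{equation*}
After removal of a holomorphic factor without zeros, Eq.~(\ref{quant}) becomes $\Phi\cos\frac{\alpha}{2}\,(z-1)(w+1)-i\sin\frac{\alpha}{2}\,(z+1)(w-1)=0$. The modes are therefore exactly the zeros of
\begin{equation}
G(\omega)=P(z,w)+e^{i\alpha/2}\cos\frac{\alpha}{2}\,(\Phi-1)(z-1)(w+1),\qquad
P(z,w)=zw-1+e^{i\alpha}(z-w). \label{G}
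\end{equation}
By Eq.~(\ref{g}), $\Phi=[(\omega-m)/(\omega+m)]^{1/2}e^{O(1/\gamma)}=1+O(1/\gamma)$. Thus $G-P=O(1/\gamma)$, uniformly in any vertical strip.

We can now count the modes. Choose $\epsilon_{*}$ larger than the bound (\ref{strip}), and so large that $|P+1|<\frac14$ for $\epsilon\leq-\epsilon_{*}$ and $|P/zw-1|<\frac14$ for $\epsilon\geq\epsilon_{*}$. Apply the argument principle to $G$ on the rectangle $|\epsilon|\leq\epsilon_{*}$, $\gamma_{*}\leq-\mathrm{Im}\,\omega\leq\gamma$, with $\gamma_{*}$ large and no zeros on the boundary. The left side contributes $O(1)$ to the change of argument. The right side contributes the change of $\arg zw$ up to $O(1)$, that is, $2\pi\gamma/\kappa+O(1)$.

On a horizontal side, $\mathrm{Re}\,G$ is the restriction to real $\nu$ of $\frac12[G(\nu-i\gamma)+\overline{G(\bar{\nu}-i\gamma)}]$. This function is holomorphic in the disc $|\nu+\epsilon_{*}|\leq4\epsilon_{*}$, is bounded there independently of $\gamma$, and has modulus at least $\frac12$ at the centre. By Jensen's formula, $\mathrm{Re}\,G$ has a bounded number of zeros on the side, which therefore contributes $O(1)$. The number of modes with $\gamma_{j}\leq\gamma$ is thus
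\begin{equation}
N(\gamma)=\frac{\gamma}{2\pi T_{H}}+O(1). \label{count}
\end{equation}

To find how the $\epsilon_{j}$ are distributed, we adapt the averaging method of Jessen and Tornehave~\cite{Jessen} to $G$, which is almost periodic only asymptotically. Let $\mathbb{T}$ be the closure of the line $\theta(t)=-(t/2T_{L},\,t/2T_{R})$ in the torus $(\mathbb{R}/2\pi\mathbb{Z})^{2}$, with normalized Haar measure $d\theta$. For $\theta\in\mathbb{T}$ put $f_{\theta}(\omega)=P(e^{i\theta_{1}}z,e^{i\theta_{2}}w)$. No $f_{\theta}$ vanishes identically, and $G(\omega-it)-f_{\theta(t)}(\omega)\to0$ locally uniformly as $t\to\infty$. Take smooth functions $\varphi$ and $\eta$ of compact support, with $\int\eta=1$. For holomorphic $f$ set
\begin{equation*}
Z[f]=\sum_{f(\epsilon-i\gamma)=0}\varphi(\epsilon)\eta(\gamma)=\frac{1}{2\pi}\iint\ln|f|\;\nabla^{2}(\varphi\eta)\,d\epsilon\,d\gamma .
\end{equation*}
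By Hurwitz's theorem, $Z$ is continuous under locally uniform convergence at every $f\not\equiv0$. Since $\mathbb{T}$ is compact,
\begin{equation*}
\sum_{j}\varphi(\epsilon_{j})\eta(\gamma_{j}-t)-Z[f_{\theta(t)}]\longrightarrow0 .
\end{equation*}

We average this over $0\leq t\leq\gamma$. By Eq.~(\ref{count}), an interval of unit length contains a bounded number of the $\gamma_{j}$. The average of the first term is therefore $\gamma^{-1}[\sum_{\gamma_{j}\leq\gamma}\varphi(\epsilon_{j})+O(1)]$. By the Kronecker-Weyl theorem, the average of the second tends to $\int Z[f_{\theta}]\,d\theta$. The integrations can be exchanged, since $\ln|f_{\theta}|$ is locally integrable uniformly in $\theta$. We obtain
\begin{equation}
\lim_{\gamma\to\infty}\frac{1}{N(\gamma)}\sum_{\gamma_{j}\leq\gamma}\varphi(\epsilon_{j})=T_{H}\int R(\epsilon)\varphi''(\epsilon)\,d\epsilon,\qquad
R(\epsilon)=\int_{\mathbb{T}}\ln|f_{\theta}(\omega)|\,d\theta, \label{limit}
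\end{equation}
where $R$ does not depend on $\mathrm{Im}\,\omega$ because $d\theta$ is translation invariant.

It is convenient to write $|z|=e^{X}$ and $|w|=e^{Y}$, with
\begin{equation*}
X=\frac{\epsilon-m}{2T_{L}},\qquad Y=\frac{\epsilon+m}{2T_{R}} .
\end{equation*}
Enlarging $\epsilon_{*}$ if necessary, $\ln(-P)$ is for $\epsilon\leq-\epsilon_{*}$ an absolutely convergent power series in $z,w$ without constant term. Each monomial has zero mean on $\mathbb{T}$, so $R=0$ there. The same argument for $P/zw$ gives $R=X+Y=(\epsilon-m\Omega)/T_{H}$ for $\epsilon\geq\epsilon_{*}$. Choosing $\varphi(\epsilon)=\epsilon$ on $[-\epsilon_{*},\epsilon_{*}]$ in Eq.~(\ref{limit}) and integrating by parts, we find the sum rule
\begin{equation}
\lim_{\gamma\to\infty}\frac{1}{N(\gamma)}\sum_{\gamma_{j}\leq\gamma}\epsilon_{j}=m\Omega . \label{mean}
\end{equation}

The rest of the distribution follows from one identity. We have $P=z(w+e^{i\alpha})-(1+e^{i\alpha}w)$, and for $w=e^{Y+i\phi}$
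\begin{equation}
e^{X}|w+e^{i\alpha}|^{2}-e^{-X}|1+e^{i\alpha}w|^{2}
=4e^{Y}\big[\sinh X\cosh Y+\sinh X\cos\alpha\cos\phi+\cosh X\sin\alpha\sin\phi\big]. \label{identity}
\end{equation}
The oscillating part of the bracket has amplitude $(\sinh^{2}X+\sin^{2}\alpha)^{1/2}$. If $\epsilon$ is a limit point of the sequence $\epsilon_{j}$, then by Eq.~(\ref{G}) the polynomial $P$ has a zero with $|z|=e^{X}$ and $|w|=e^{Y}$. The bracket vanishes at that zero, so $\sinh^{2}X\cosh^{2}Y\leq\sinh^{2}X+\sin^{2}\alpha$. Equivalently,
\begin{equation}
\left|\sinh\frac{\epsilon-m}{2T_{L}}\;\sinh\frac{\epsilon+m}{2T_{R}}\right|\leq|\sin\alpha| . \label{band}
\end{equation}
The left side vanishes at $\epsilon=\pm m$, has a strictly concave logarithm between these points, and grows monotonically outside them. For $\sin\alpha\neq0$, Eq.~(\ref{band}) therefore defines one or two closed bands of positive length.

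Now let $\sin\alpha\neq0$ and let $r_{-}/r_{+}$ be irrational. Then $T_{R}/T_{L}$ is irrational, $\mathbb{T}$ is the whole torus, and $R$ is the restriction to a line of the Ronkin function~\cite{Passare} of $P$. Jensen's formula in $z$ gives
\begin{equation*}
R=\frac{1}{2\pi}\int_{0}^{2\pi}\max\big\{X+\ln|w+e^{i\alpha}|,\ \ln|1+e^{i\alpha}w|\big\}\,d\phi .
\end{equation*}
Regard $X$ and $Y$ as independent. Then $\partial R/\partial X$ is the fraction of angles $\phi$ for which the bracket in Eq.~(\ref{identity}) is positive. This fraction is $\frac12+\Theta(X,Y)/\pi$, where
\begin{equation*}
\Theta(X,Y)=\arcsin\frac{\sinh X\cosh Y}{\sqrt{\sinh^{2}X+\sin^{2}\alpha}}
\end{equation*}
and the arcsine is taken to be $\pm\pi/2$ when its argument lies beyond $\pm1$. Exchanging $z$ and $w$ only replaces $\alpha$ by $\alpha+\pi$, so $\partial R/\partial Y=\frac12+\Theta(Y,X)/\pi$. Both derivatives are continuous. By Eq.~(\ref{limit}), the limiting distribution function is $T_{H}\,dR/d\epsilon$. Finally, for every real $\epsilon$,
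\begin{equation}
\Sigma(\epsilon)\equiv\lim_{\gamma\to\infty}\frac{\#\{j:\gamma_{j}\leq\gamma,\ \epsilon_{j}\leq\epsilon\}}{N(\gamma)}
=\frac12+\frac{1+\Omega}{2\pi}\,\Theta(X,Y)+\frac{1-\Omega}{2\pi}\,\Theta(Y,X). \label{cdf}
\end{equation}

It remains to see that no part of the bands is left empty. Put $U=\sinh^{2}X$, $V=\sinh^{2}Y$ and $A=\sin^{2}\alpha$. Where $UV<A$, differentiation of Eq.~(\ref{cdf}) gives the density
\begin{equation}
\frac{d\Sigma}{d\epsilon}=\frac{1}{2\kappa\sqrt{A-UV}}\left\{A\cosh X\cosh Y\left[\frac{(1+\Omega)^{2}}{U+A}+\frac{(1-\Omega)^{2}}{V+A}\right]+2(1-\Omega^{2})\sinh X\sinh Y\right\}. \label{density}
\end{equation}
The square bracket is at least $2(1-\Omega^{2})[(U+A)(V+A)]^{-1/2}$. Moreover,
\begin{equation*}
A^{2}(1+U)(1+V)-UV(U+A)(V+A)=(A-UV)\big[A(1+U+V)+UV\big]>0 .
\end{equation*}
The first term in braces thus exceeds the modulus of the second, and the density is strictly positive. Hence, for $r_{0}=\infty$, $\sin\alpha\neq0$ and irrational $r_{-}/r_{+}$, \emph{the limit points of the real parts are exactly the bands (\ref{band}), and they are populated according to Eq.~(\ref{cdf})}. When there are two bands, those around $\epsilon=\pm m$ carry the fractions $(1\pm\Omega)/2$ of the modes. For a zigzag edge, $P$ is equivalent to the characteristic polynomial of square-lattice dimers~\cite{Kenyon}, and the band edges obey a relation of the Kramers-Wannier form, $|\sinh X\sinh Y|=1$.

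For rational $r_{-}/r_{+}$, write $T_{R}/T_{L}=k_{L}/k_{R}$ in lowest terms. Then $P$ is a polynomial of degree $k_{L}+k_{R}$ in $\exp(\omega/2k_{L}T_{L})$, with constant term $-1$. Its zeros form $k_{L}+k_{R}$ vertical ladders, counted with multiplicity. By Eq.~(\ref{G}) and Hurwitz's theorem, the high overtones approach these zeros one to one. The real parts then have finitely many limit points, all of which satisfy Eq.~(\ref{band}).

We next move the edge to a finite radius $r_{0}$. Here we expand in exponentials of $x$, in the manner used by Gasymov~\cite{Gasymov} for Schr\"{o}dinger operators. The expansion variable is
\begin{equation}
\zeta=e^{-2\kappa x}=\frac{r-r_{+}}{r+r_{+}}\Big(\frac{r+r_{-}}{r-r_{-}}\Big)^{\Omega}. \label{zeta}
\end{equation}
On the domain $\mathrm{Re}\,r>0$, $r\neq r_{-}$, its modulus is single valued. It tends to $1$ on the imaginary axis and at infinity, and to $\infty$ at $r_{-}$ if $r_{-}>0$. For $\rho<1$ the set $|\zeta|\leq\rho$ is therefore compact in this domain, and $d\zeta/dr=2\kappa\zeta/\Delta$ does not vanish on it. So the inverse $r(\zeta)$ with $r(0)=r_{+}$ continues along every path in the unit disc, and is holomorphic there by the monodromy theorem. The same holds for $1/r$, for $(\Delta/\zeta)^{1/2}$, and for the phase
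\begin{equation*}
\vartheta=m\int_{x}^{\infty}\Big(\frac{J}{2r^{2}}-\Omega\Big)dx=-\frac{m}{2r_{+}}\ln\frac{(r-r_{-})(1+\Omega)}{(r+r_{-})(1-\Omega)} .
\end{equation*}
Substituting $\chi=e^{i\kappa px}\big(e^{i\vartheta}a\,e_{+}+e^{-i\vartheta}\sqrt{\zeta}\,b\,e_{-}\big)$ in Eq.~(\ref{ode}), we get
\begin{equation}
\frac{da}{d\zeta}=ub,\qquad \zeta\frac{db}{d\zeta}+sb=va,\qquad
u=-\frac{(S-i\mu)e^{-2i\vartheta}}{2\kappa\sqrt{\zeta}},\quad v=-\frac{(S+i\mu)e^{2i\vartheta}}{2\kappa\sqrt{\zeta}} . \label{ab}
\end{equation}
The functions $u$ and $v$ are holomorphic for $|\zeta|<1$ and independent of $\omega$. Up to a factor that is entire in $\omega$ and has no zeros, the solution (\ref{hyp}) is the power series solution with $a(0)=1$. With a subscript $0$ for values at the edge, Eq.~(\ref{bc}) becomes
\begin{equation*}
L(a,b)\equiv a(\zeta_{0})-C\,b(\zeta_{0})=0,\qquad C=i\,e^{i\alpha-2i\vartheta_{0}}\sqrt{\zeta_{0}} .
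\end{equation*}

Fix $\rho$ with $\sqrt{\zeta_{0}}<\rho<1$, and use the submultiplicative norm $\|f\|=\sum_{k}|f_{k}|\rho^{k}$ on power series. For an integer $n\geq0$, let $D_{n}$ be the set of $s$ such that $|s+k|\geq\frac12$ for all integers $k\geq0$ other than $n$. These sets cover the plane. For $s\in D_{n}$ define $Q\zeta^{k}=\zeta^{k}/(s+k)$ for $k\neq n$, and $Q\zeta^{n}=0$. Let $I$ be integration from $0$, and put $\mathcal{K}=IuQv$. Treating $k\geq|s|/2$ and $k<|s|/2$ separately shows that $(k+1)|s+k|\geq|s|/4$ for $k\neq n$. Since $\|Iu\zeta^{k}\|\leq\|u\|\rho^{k}/(k+1)$, it follows that $\|\mathcal{K}\|\leq4\|u\|\|v\|/|s|$, uniformly in $n$. For large $|s|$ we may therefore define
\begin{equation*}
a^{(0)}=(1-\mathcal{K})^{-1}1,\quad b^{(0)}=Qva^{(0)},\qquad
a^{(1)}=(1-\mathcal{K})^{-1}Iu\zeta^{n},\quad b^{(1)}=\zeta^{n}+Qva^{(1)} .
\end{equation*}
The series $a^{(1)}$ is divisible by $\zeta^{n+1}$ and has norm $O(\rho^{n}/(n+1))$. Let $c_{n}(s)=O(\rho^{-n})$ be the coefficient of $\zeta^{n}$ in $va^{(0)}$. Comparison of coefficients shows that the solution of Eq.~(\ref{ab}) is
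\begin{equation}
(a,b)=(a^{(0)},b^{(0)})+\frac{c_{n}(s)}{s+n}\,(a^{(1)},b^{(1)}). \label{split}
\end{equation}

Because $(k+1)(\zeta_{0}/\rho)^{k}$ is bounded, $(Qf)(\zeta_{0})=O(\|f\|/|s|)$. Also $\|Q\|\leq2$, and $|f(\zeta_{0})|\leq(\zeta_{0}/\rho)^{n}\|f\|$ whenever $f$ is divisible by $\zeta^{n}$. These bounds control $L$ on the two terms of Eq.~(\ref{split}). The only zero of $1/\Gamma(s)$ in $D_{n}$ is the simple one at $s=-n$. The quantization condition in $D_{n}$ is therefore
\begin{equation}
(s+n)\big[1+O(|s|^{-1})\big]=C\,c_{n}(s)\,\zeta_{0}^{n}\big[1+O((n+1)^{-1})\big]. \label{root}
\end{equation}
Every root with large $|s|$ thus has $s+n=O((\zeta_{0}/\rho)^{n})$, which forces $n$ to be large. Conversely, Rouch\'{e}'s theorem on $|s+n|=\frac14$ gives exactly one root for each large $n$. By Cauchy's estimate, $c_{n}$ at this root differs from $c_{n}(-n)$ by $O((\zeta_{0}/\rho^{2})^{n})$, which is exponentially small.

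To evaluate $c_{n}(-n)$, we compare the residues of Eqs.~(\ref{split}) and (\ref{hyp}) at $s=-n$ near the horizon. There $\beta\to0$, $\vartheta\to0$, and $\tau/\zeta\to\lambda=(1+\Omega)^{-1-\Omega}(1-\Omega)^{-1+\Omega}$. At $s=-n$ the parameter $q$ equals $q_{n}=m/r_{+}+i\Omega(n+\frac12)$. The leading terms along $e_{-}$ give
\begin{align*}
c_{n}(-n)&=(-1)^{n+1}\lambda^{n+1/2}\,\frac{q_{n}(1+iq_{n})_{n}(1-iq_{n})_{n}}{(n!)^{2}}\\
&=(-1)^{n+1}\lambda^{n+1/2}\,\frac{\sinh\pi q_{n}}{\pi}\,\frac{\Gamma(n+1+iq_{n})\Gamma(n+1-iq_{n})}{(n!)^{2}}\\
&=(-1)^{n+1}\frac{\sinh\pi q_{n}}{\pi}\Big(\frac{1-\Omega}{1+\Omega}\Big)^{im/r_{+}}+O(n^{-1}),
\end{align*}
where $(\cdot)_{n}$ is the rising factorial and the last step is Stirling's formula. We insert this in Eq.~(\ref{root}) and use $\omega=m\Omega+i\kappa(s-\frac12)$. Thus, for every $r_{0}<\infty$ and every $\alpha$, \emph{all but finitely many modes are simple and form the single sequence}
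\begin{equation}
\omega_{n}=m\Omega-2\pi iT_{H}\big(n+\tfrac12\big)
+2T_{H}\,\zeta_{0}^{\,n+1/2}\left[(-1)^{n}e^{i\alpha}\Big(\frac{r_{0}-r_{-}}{r_{0}+r_{-}}\Big)^{im/r_{+}}\sinh\pi q_{n}+O(n^{-1})\right]. \label{finite}
\end{equation}
The first two terms are the poles of the Hawking occupation number $[e^{(\omega-m\Omega)/T_{H}}+1]^{-1}$. In particular, Eqs.~(\ref{count}) and (\ref{mean}) hold for finite $r_{0}$ as well. The factor $\zeta_{0}^{n}$ that enforces convergence is lost as $r_{0}\to\infty$, where $\zeta_{0}\to1$.

For an edge at the conformal boundary, four special cases can be compared with earlier work:

(i) For the infinite-mass edges ($\sin\alpha=0$), Eq.~(\ref{quant}) gives the known towers~\cite{BSS}
\begin{equation}
\omega=m-4\pi iT_{L}(n+h_{L}),\qquad \omega=-m-4\pi iT_{R}(n+h_{R}),\qquad n=0,1,\dots,
\end{equation}
with $(h_{L},h_{R})=(\frac14,\frac34)$ for $\alpha=0$ and $(\frac34,\frac14)$ for $\alpha=\pi$. These are the only edges for which the bands (\ref{band}) shrink to points.

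(ii) For the static black hole ($J=0$), the equation $P=0$ reads $\cosh(\omega/2T_{H})=-ie^{i\alpha}\sinh(m/2T_{H})$. For a zigzag edge this gives
\begin{equation}
\lim_{j\to\infty}|\epsilon_{j}|=
\begin{cases}
0, & |m|\leq2T_{H}\ln(1+\sqrt2),\\[2pt]
2T_{H}\,\mathrm{arccosh}\,\sinh(|m|/2T_{H}), & |m|>2T_{H}\ln(1+\sqrt2).
\end{cases}
\end{equation}
The limit depends on the Hawking temperature, and approaches $|m|$ when $|m|\gg T_{H}$.

(iii) For $m=0$ and $J=0$, the least damped mode is the simple root $\omega=-ir_{+}/2$. Write $\omega=-ir_{+}/2+2ir_{+}\delta$ for small $J$. To first order, Eq.~(\ref{quant}) is $(\delta-\Omega/4)\cos\frac{\alpha}{2}=i(\delta+\Omega/4)\sin\frac{\alpha}{2}$. Hence $\delta=\Omega e^{i\alpha}/4$, and
\begin{equation}
\epsilon=-\frac{J\sin\alpha}{4\sqrt{M}}+O(J^{2}).
\end{equation}
The trial function of Ref.~\cite{KE} gives $\pm K_{1}(2)J/(2\sqrt{M})$ at this order, with $K_{1}$ the modified Bessel function. A shift linear in the spin thus does occur, but its coefficient is set by the edge.

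(iv) For the extremal black hole ($r_{-}=r_{+}$), put $\chi_{\pm}=(r/d_{+})^{\pm1/2}\xi_{\pm}$ and $y=1/d_{+}$. Eq.~(\ref{ode}) becomes $d\xi_{+}/dy=-(\omega-m)\xi_{-}$ and $d\xi_{-}/dy=[(\omega-m)r_{+}^{2}y^{2}+\omega+m]\xi_{+}$. The solution that decays for $\mathrm{Im}\,\omega>0$ is the parabolic cylinder function $\xi_{+}=\mathrm{U}\big(2s_{R},\sqrt{-i\kappa_{R}(\omega-m)}\,y\big)$. Since $\mathrm{U}'(2\nu,0)/\mathrm{U}(2\nu,0)=-\sqrt2\,g(\nu)$~\cite{DLMF}, the edge condition is
\begin{equation}
\frac{\sqrt{-i(\omega-m)/2}\;\cos(\alpha/2)}{\Gamma(\frac34+s_{R})}=\frac{i\sqrt{\kappa_{R}}\,\sin(\alpha/2)}{\Gamma(\frac14+s_{R})},
\end{equation}
in the plane cut along $m-i[0,\infty)$. The proof of Eq.~(\ref{strip}) applies with $T_{L}=0$. The reflection formula and Eq.~(\ref{g}) then give $\cos[\pi(\frac14+s_{R})\pm\alpha/2]=O(1/\gamma)$, where the sign depends on the side of the cut. The highly damped modes on this sheet therefore have $\epsilon=-m+O(1/\gamma)$ for every $\alpha$.

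In graphene, $\omega$ corresponds to the complex energy $\hbar v_{F}\omega/l$. The three potentials in Eq.~(\ref{H}) play the roles of an electrostatic potential, a vector potential and a gap~\cite{KE}. Suppose that both valleys are governed by Eq.~(\ref{H}) and that the edge is uniform. The edge then relates the $e_{+}$ and $e_{-}$ amplitudes by a constant unitary matrix in valley space. Diagonalizing this matrix leaves two copies of Eq.~(\ref{bc}), so our results also cover edges that mix the valleys. In the classification of Ref.~\cite{Akhmerov}, armchair and infinite-mass edges give $\alpha=0$ and $\pi$. Zigzag edges give $\alpha=\pm\pi/2$, and hence the widest bands. These statements concern the continuum model extended to the horizon. A real sample has a finite length and a lattice cutoff, and we make no claim about how many overtones it would resolve.

To conclude, we have determined the highly damped spectrum of massless Dirac fermions on the nonextremal BTZ black hole for every reflecting edge angle and edge position. At the conformal boundary the real parts generically fill the bands (\ref{band}) with the density (\ref{density}), so the limit needed in Hod's argument does not exist. At any finite radius it exists and equals $m\Omega$. Two quantities are the same for all edges: the mean real part $m\Omega$, and the mean spacing $2\pi T_{H}$ of the damping rates. The spectrum thus encodes the Hawking temperature and, for $m\neq0$, the angular velocity of the horizon, however the sheet is terminated.

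\end{document}
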